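# Necessary and sufficient conditions for the set-indexed invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classes of sets on which Donsker's invariance principle holds for every i.i.d. random field with finite variance. They are exactly the pregaussian classes that satisfy a square-summability condition on a Shannon form of the Vapnik–Chervonenkis entropy. We also characterize the classes on which the self-normalized invariance principle holds throughout the domain of attraction of the normal law. The two criteria differ, and neither follows from the Donsker property. We then obtain invariance principles under second moments for martingale-difference fields and for functions of i.i.d. fields.

## 1. Introduction

Let $\mathcal A$ be a nonempty class of Borel subsets of $\mathbb I=(0,1]^d$. Let $\lambda$ be Lebesgue measure and $\rho(A,B)=\lambda(A\triangle B)^{1/2}$. Put $N=n^d$, $\Lambda_n=\{1,\dots,n\}^d$ and $C_i=\prod_r((i_r-1)/n,i_r/n]$. We identify sets with their indicators. The partial-sum process of a field $(X_i)_{i\in\mathbb Z^d}$ is
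$$S_n(f)=\sum_{i\in\Lambda_n}w_i(f)X_i,\qquad w_i(f)=N\int_{C_i}f\,d\lambda .$$

Let $W$ be white noise on $\mathbb I$. The class $\mathcal A$ is *pregaussian* if it is totally bounded and $W$ has a uniformly continuous version on it. We write $Z_n\Rightarrow\sigma W$ if $\mathcal A$ is pregaussian and $Z_n$ converges in law to $\sigma W$ in the space of uniformly continuous functions on $\mathcal A$. The problem, going back to Pyke [15], is to find the classes for which $N^{-1/2}S_n\Rightarrow\sigma W$.

### Previous results

- For centered i.i.d. fields with finite variance, Bass [5] and Alexander and Pyke [2] proved convergence under the bracketing condition
$$\int_0^1\sqrt{\log N_{[\,]}(\epsilon)}\,d\epsilon<\infty. \tag{B}$$
Here $N_{[\,]}(\epsilon)$ is the least number of brackets $\{A:A^-\subset A\subset A^+\}$ with $\rho(A^-,A^+)\le\epsilon$ that cover $\mathcal A$. Alexander [1] and Ziegler [21] covered Vapnik–Chervonenkis (VC) classes. See [3] for a majorizing-measure refinement of bracketing.
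- Under (B), El Machkouri and Ouchti [7] treated self-normalized sums and martingale differences with bounded conditional variances. They also showed that Dudley's entropy condition cannot replace (B).
- For functions of i.i.d. fields, El Machkouri, Volný and Wu [8] treated VC classes of index $v$ under Wu's dependence condition in $L_p$, with $p>2(v-1)$. This restriction still appears in recent work [6, Remark 3.8].
- For the empirical process an exact criterion is known [12, 18]. A countable class is Donsker if and only if it is pregaussian and the logarithm of its number of traces on $m$ sample points is $o_P(\sqrt m)$. Passing from there to partial sums by the multiplier inequality requires $\int_0^\infty P(|X_0|>t)^{1/2}dt<\infty$, which is stronger than finite variance [14, Ch. 10].

For partial sums these are all sufficient conditions. To my knowledge, no characterization was known.

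### New results

Let $U=(U_j)_{j\ge1}$ be i.i.d. uniform points of $\mathbb I$. A *selection* is a random element $\mathbf A$ of $\mathcal A$ taking finitely many values. It may depend arbitrarily on $U$ and on additional randomness. With $\mathbb H$ denoting Shannon entropy, put
$$h_m(\mathbf A)=\mathbb H\big(1_{\mathbf A}(U_1),\dots,1_{\mathbf A}(U_m)\,\big|\,U\big),\qquad h_0=0,$$
and
$$\mathsf V^2=\sup_{\mathbf A}\sum_{m\ge1}\frac{h_m(\mathbf A)^2}{m^2},\qquad \mathsf V_\delta^2=\sup_{\mathbf A}\sum_{m\ge1}\min\Big(\frac{h_m(\mathbf A)^2}{m^2},\frac{\delta^2}{m}\Big).$$

Choosing a trace uniformly shows that $H(m):=\sup_{\mathbf A}h_m(\mathbf A)$ is the classical VC entropy:
$$H(m)=\sup_{\mathcal B\subset\mathcal A\text{ finite}}E\log\#\{A\cap\{U_1,\dots,U_m\}:A\in\mathcal B\}.$$
Since $h_m$ is nondecreasing in $m$,
$$\sup_m\frac{H(m)^2}{m}\le\mathsf V^2\le\sum_m\frac{H(m)^2}{m^2}. \tag{1}$$

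Write $\|Z\|=\sup_{A\in\mathcal A}|Z(A)|$. Let $\mathsf K$ be the supremum of $N^{-1/2}E\|S_n\|$ over all $n$ and all centered i.i.d. fields of variance one.

**Theorem 1.** *The following are equivalent.*

*(a) $N^{-1/2}S_n\Rightarrow W$ for every centered i.i.d. field of variance one.*

*(b) $\mathcal A$ is pregaussian and $\mathsf V<\infty$.*

*Moreover, for every class, $1+\mathsf K$ and $1+E\|W\|+\mathsf V$ agree up to universal factors.*

**Theorem 2.** *The following are equivalent (with $0/0=0$).*

*(a) $S_n/(\sum_{i\in\Lambda_n}X_i^2)^{1/2}\Rightarrow W$ for every centered nondegenerate i.i.d. field in the domain of attraction of the normal law.*

*(b) $\mathcal A$ is pregaussian and $\mathsf V_\delta\to0$ as $\delta\to0$.*

In particular, both principles hold for every pregaussian class with $\sum_m(H(m)/m)^2<\infty$, and both require $H(m)=O(\sqrt m)$. No boundary regularity is needed. The lattice does not appear in the criteria, so both properties are invariant under measure-preserving isomorphisms, even between cubes of different dimensions.

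Let $\mathcal F_i=\sigma(X_j:j<_{\rm lex}i)$.

**Theorem 3.** *Suppose that*
$$\sum_m H(m)\,m^{-3/2}<\infty. \tag{2}$$
*Then $N^{-1/2}S_n\Rightarrow\|X_0\|_2W$ for every stationary ergodic field such that $E[X_0|\mathcal F_0]=0$ and $E[X_0^2|\mathcal F_0]$ is bounded. Condition (2) holds under (B) and for every VC class.*

Condition (2) is only claimed to be sufficient. The next theorem shows that it is sharp on the logarithmic scale, and that the three problems have different answers.

**Theorem 4.** *For each $\beta>0$ there is a countable class of finite unions of cubes that satisfies Dudley's entropy condition, has $H(m)=O(\sqrt m\,(\log m)^{-\beta})$, and has the following properties.*

- *Theorem 1(a) holds if and only if $\beta\ge1/2$.*
- *Theorem 2(a) holds if and only if $\beta>1/2$.*
- *The convergence in Theorem 3 holds for all the fields described there if and only if $\beta>1$.*

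All these classes are Donsker by [12].

Finally, let $X_i=F(\zeta_{i+v}:v\in\mathbb Z^d)$ be centered and square integrable, where $(\zeta_v)$ is i.i.d. Put
$$D_vY=Y-E[Y\mid\zeta_u,\ u\ne v],\qquad \Theta(Y)=\sum_v\|D_vY\|_2.$$
Wu's condition in $L_2$ is $\Theta(X_0)<\infty$.

**Theorem 5.** *In each of the following cases $N^{-1/2}S_n\Rightarrow\sigma W$, where $\sigma^2=\lim N^{-1}ES_n(\mathbb I)^2$.*

*(a) $\mathcal A$ is pregaussian, $\mathsf V<\infty$, and $\sum_m m^{d/2-1}\|X_0-E[X_0\mid\zeta_v,\ |v|_\infty\le m]\|_2<\infty$.*

*(b) $\mathcal A$ is a VC class or satisfies (B), and $\Theta(X_0)<\infty$.*

Part (b) replaces the condition $p>2(v-1)$ of [8] by $p=2$.

## 2. Conventions and tools

The letters $C,c$ denote positive constants, and $(\varepsilon_j)$ are independent random signs. Expected suprema are defined as suprema over finite subclasses. For $\rho$-continuous processes this is the usual meaning.

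Let $\omega(Z,\gamma)=\sup\{|Z(A)-Z(B)|:\rho(A,B)\le\gamma\}$. If $\mathcal A$ is pregaussian, then $E\omega(W,\gamma)\to0$ as $\gamma\to0$. In that case $Z_n\Rightarrow\sigma W$ is equivalent to finite-dimensional convergence together with asymptotic equicontinuity:
$$\lim_{\gamma\to0}\limsup_nP(\omega(Z_n,\gamma)>\epsilon)=0\qquad\text{for all }\epsilon>0.$$
Cell averaging is a contraction of $L_2$ and converges strongly to the identity. Thus $N^{-1}\sum_i w_i(f)^2$ is at most $\|f\|_2^2$ and converges to it.

We use symmetrization, contraction, the Sudakov–Fernique inequality and Dudley's bound as in [14], together with the following facts.

**Majorizing measure theorem** [19]. A finite class $\mathcal D$ has increasing partitions $\mathcal P_k$, with $|\mathcal P_0|=1$ and $|\mathcal P_k|\le2^{2^k}$, such that for all $D\in\mathcal D$
$$\sum_{k\ge0}2^{k/2}\Delta_k(D)\le CE\max_{\mathcal D}W.$$
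Here $\Delta_k(D)$ is the $\rho$-diameter of the part of $\mathcal P_k$ containing $D$.

**Freedman's inequality** [10]. A martingale starting at zero, with increments bounded by $b$ and predictable variation at most $v$, satisfies $P(|M|>t)\le2\exp(-t^2/(2v+2bt/3))$.

**Hoffmann-Jørgensen's inequality** [14, Prop. 6.8]. For independent symmetric vectors, $P(\|\sum Y_i\|>t)\le1/24$ implies $E\|\sum Y_i\|\le C(t+E\max\|Y_i\|)$.

**Le Cam's Poissonization.** Let $Y_{is}$ be independent vectors, with $Y_{is}$ distributed as $Y_{i1}$. Let $P_i$ be Poisson variables of mean one, independent of each other and of the vectors. If the vectors are all centered, or all have nonnegative coordinates, then for the supremum norm
$$E\Big\|\sum_iY_{i1}\Big\|\le2E\Big\|\sum_i\sum_{s\le P_i}Y_{is}\Big\|. \tag{3}$$
Indeed, drop the terms with $s\ge2$ and apply Jensen's inequality to $1_{\{P_i\ge1\}}$.

## 3. The lower bound

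Barvinok and Samorodnitsky [4] used logistic weights to estimate the cardinality of a subset of the discrete cube. The following identity holds coordinate by coordinate, so it allows unequal weights.

**Lemma 6.** *Let $\eta_1,\dots,\eta_m$ be random bits and $\mathcal G$ a $\sigma$-field. On an extension of the probability space there are i.i.d. standard logistic variables $L_j$, independent of $\mathcal G$, such that*
$$E[L_j\eta_j]=\mathbb H(\eta_j\mid\mathcal G,\eta_1,\dots,\eta_{j-1}).$$

*Proof.* Let $q_j=P(\eta_j=1\mid\mathcal G,\eta_{<j})$, and let $\theta_j$ be new independent uniform variables on $(0,1)$. Set $T_j=\theta_j(1-q_j)$ if $\eta_j=0$, and $T_j=1-q_j+\theta_jq_j$ if $\eta_j=1$.

Given $\mathcal G,\eta_{<j},\theta_{<j}$, the variable $T_j$ is uniform. Hence the $T_j$ are i.i.d. and independent of $\mathcal G$. Also $\eta_j=1_{\{T_j>1-q_j\}}$. Put $L_j=\log(T_j/(1-T_j))$ and use
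$$\int_{1-q}^1\log\frac{t}{1-t}\,dt=-q\log q-(1-q)\log(1-q).\qquad\square$$

**Lemma 7.** *Fix $a\in\mathbb R^m$ and a finite set $\mathcal F$ of bounded functions. For $N\ge m$, let $(\xi_i)_{i\in\Lambda_n}$ be i.i.d. with law $\frac1{2N}\sum_j(\delta_{a_j}+\delta_{-a_j})+(1-\frac mN)\delta_0$. Then*
$$\liminf_nE\max_{f\in\mathcal F}\Big|\sum_iw_i(f)\xi_i\Big|\ge\frac12E\max_{f\in\mathcal F}\Big|\sum_ja_j\varepsilon_jf(U_j)\Big|.$$

*Proof.* For $f$ in the span of $\mathcal F$, the characteristic function of $\sum_i w_i(f)\xi_i$ at $1$ is
$$\prod_i\Big(1+\frac1N\sum_j\big(\cos(a_jw_i(f))-1\big)\Big)\longrightarrow\exp\sum_j\int(\cos(a_jf)-1)\,d\lambda.$$
So these sums converge jointly in law to $\sum_ja_j\sum_{s\le P_j}\varepsilon_{js}f(U_{js})$, with independent signs, uniform points and Poisson variables. Apply Fatou's lemma and (3). $\square$

Define, with $a$ finitely supported,
$$\mathsf R=\sup_{\|a\|_2\le1}E\sup_{A\in\mathcal A}\Big|\sum_ja_j\varepsilon_j1_A(U_j)\Big|.$$
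Lemma 7 gives $\mathsf R\le2\mathsf K$.

For a selection $\mathbf A$, put $\eta_j=1_{\mathbf A}(U_j)$ and $e_j=h_j(\mathbf A)-h_{j-1}(\mathbf A)=\mathbb H(\eta_j\mid U,\eta_{<j})$. Apply Lemma 6 with $\mathcal G=\sigma(U)$. The $L_j$ are symmetric, independent of $U$, and have variance $\pi^2/3<4$. Conditioning on their absolute values gives
$$\sum_ja_je_j=E\sum_ja_jL_j1_{\mathbf A}(U_j)\le\mathsf R\,E\Big(\sum_ja_j^2L_j^2\Big)^{1/2}\le2\mathsf R\|a\|_2. \tag{4}$$
Thus $\|e\|_2\le2\mathsf R$. Since $h_m/m$ is the average of $e_1,\dots,e_m$, Hardy's inequality yields
$$\mathsf V\le4\mathsf R\le8\mathsf K. \tag{5}$$

## 4. The upper bound

For a nonincreasing function $G:(0,\infty)\to[0,\infty)$, set
$$\Psi(G)=\int_0^\infty(1\wedge G(y))\,dy+\sup_{\mathbf A}\int_0^\infty h_{\lfloor G(y)\rfloor}(\mathbf A)\,dy.$$

**Proposition 8.** *Let $(\xi_i)_{i\in\Lambda_n}$ be martingale differences for some fixed ordering of $\Lambda_n$. Write $E_i$ for conditional expectation given the past. Suppose that*
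$$E_i\xi_i^2\le\sigma^2/N,\qquad E_i1_{\{|\xi_i|>y\}}\le G(y)/N\quad(y>0).$$
*Then $Z=\sum_iw_i\xi_i$ satisfies, with a universal constant,*
$$E\omega(Z,\gamma)\le C\big(\sigma E\omega(W,\gamma)+\Psi(G)\big).$$

Step 1 below is the adaptive truncation of [5, 3]. In those papers brackets control the remainder. Steps 2 and 3 control it by entropy instead.

*Proof.* We may assume that $\mathcal A$ is finite, that $\sigma>0$, and, by Chebyshev's inequality, that $G(y)\le\min(N,\sigma^2y^{-2})$.

Let $\mathcal D=\{A\setminus B:A,B\in\mathcal A,\ \rho(A,B)\le\gamma\}$, identifying sets that agree almost everywhere. Then $\emptyset\in\mathcal D$ and $\omega(Z,\gamma)\le2\max_{\mathcal D}|Z|$. Since $1_{A\setminus B}=(1_A-1_B)_+$, the Sudakov–Fernique inequality gives
$$g:=E\max_{\mathcal D}W\le E\omega(W,\gamma).$$
Every selection from $\mathcal D$ has the form $\mathbf D=\mathbf A\setminus\mathbf B$, and
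$$h_m(\mathbf D)\le h_m(\mathbf A)+h_m(\mathbf B). \tag{6}$$

*Step 1: chaining.* Take partitions of $\mathcal D$ from the majorizing measure theorem. Let $\pi_kD$ be a fixed representative of the part of $\mathcal P_k$ containing $D$, with $\pi_0D=\emptyset$. Let $y_k=y_k(D)$ be $\sigma2^{-k/2}\Delta_k(D)$ rounded down to an element of $2^{\mathbb Z}\cup\{0\}$, and let $y_{-1}=\infty$. The $y_k$ are nonincreasing and eventually zero. With $0/0=0$,
$$\sum_{k\ge0}\Big(\frac{\sigma^2\Delta_k(D)^2}{y_k}+2^ky_k\Big)\le C\sigma g. \tag{7}$$
For every real $x$, telescoping gives
$$x1_D=\sum_{k\ge0}x1_{\{|x|\le y_k\}}(1_{\pi_{k+1}D}-1_{\pi_kD})+\sum_{k\ge0}x1_{\{y_k<|x|\le y_{k-1}\}}(1_D-1_{\pi_kD}). \tag{8}$$
Take $x=\xi_i$, apply $w_i$, subtract conditional expectations, and sum over $i$. This gives
$$|Z(D)|\le\sum_k|M_k(D)|+R(D)+\bar R(D).$$
Here $M_k(D)$ is the martingale arising from the $k$th term of the first sum in (8), and
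$$R(D)=\sum_{i,k}|\xi_i|1_{\{y_k<|\xi_i|\le y_{k-1}\}}\,w_i(D\triangle\pi_kD).$$
The quantity $\bar R(D)$ is the same sum with $E_i$ applied to each term. Since $E_i|\xi_i|1_{\{|\xi_i|>y\}}\le\sigma^2/(Ny)$, (7) gives $\bar R(D)\le C\sigma g$.

The martingale $M_k(D)$ depends only on the part of $\mathcal P_{k+1}$ containing $D$. Its increments are bounded by $2y_k$, and its predictable variation by $\sigma^2\Delta_k(D)^2$. For $u\ge1$, Freedman's inequality gives
$$P\big(|M_k(D)|>u\sigma2^{k/2}\Delta_k(D)\big)\le2e^{-u2^k/4}.$$
A union bound over $k$ and the parts yields $E\max_D\sum_k|M_k(D)|\le C\sigma g$. It remains to bound $E\max_DR(D)$.

*Step 2: comparison with a uniform sample.* For $t\in2^{\mathbb Z}$, let $\kappa(D,t)$ be the index $k$ with $y_k\le t<y_{k-1}$. Put $D_t=D\triangle\pi_{\kappa(D,t)}D$. Grouping the values $|\xi_i|\in(t,2t]$ gives
$$R(D)\le2\sum_tt\sum_i1_{\{|\xi_i|>t\}}w_i(D_t).$$
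The levels with $G(t)<1$ contribute at most $4\int(1\wedge G)$ to the expected maximum. From now on $t$ ranges over the remaining levels, and $m_t=\lfloor G(t)\rfloor\ge1$. These levels satisfy $\sum_tt\le2\int(1\wedge G)$.

Let $\nu_i$ be the conditional law of $|\xi_i|$ given the past. With new independent uniform variables $\theta_i$, set
$$T_i=N\big(\nu_i((|\xi_i|,\infty))+\theta_i\nu_i(\{|\xi_i|\})\big).$$
Each $T_i$ is uniform on $(0,N)$ given the past and the earlier $\theta_j$, so the $T_i$ are i.i.d. Moreover $|\xi_i|>t$ implies $T_i\le G(t)$. We may therefore replace the first event by the second.

By Jensen's inequality we may next replace $w_i(D_t)$ by $1_{D_t}(V_i)$, where the $V_i$ are new independent uniform points of the cells $C_i$. Now apply (3). The Poissonized points $(V_i,T_i)$ form a Poisson process of unit intensity on $\mathbb I\times(0,N)$. Ordering them by their last coordinate, we bound the contribution of the remaining levels by
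$$4E\max_D\sum_tt\sum_{j\le\Pi(G(t))}1_{D_t}(U_j),$$
where $\Pi$ is a standard Poisson counting process independent of $U$.

The variable $J=\lceil\sup_{s\ge1}\Pi(s)/\lfloor s\rfloor\rceil$ is integrable, and $\Pi(G(t))\le Jm_t$. Split the indices $j$ into residue classes modulo $J$. We obtain
$$E\max_DR(D)\le C(\Psi(G)+Q),\qquad Q:=E\max_D\sum_tt\sum_{j\le m_t}1_{D_t}(U_j)<\infty.$$

*Step 3: entropy.* We combine the symmetrization argument of [12] with an entropy bound for selected sums, in the spirit of [16, 17]. Since $m_t\le\sigma^2t^{-2}$, (7) gives $\sum_ttm_t\lambda(D_t)\le C\sigma g$ for every $D$. Therefore
$$Q\le C\sigma g+2E\max_D\sum_tt\sum_{j\le m_t}\varepsilon_j1_{D_t}(U_j). \tag{9}$$
Let $\mathbf D$ attain this maximum. It is a function of $(U,\varepsilon)$, hence a selection.

Put $\chi^t=(1_{\mathbf D_t}(U_j))_{j\le m_t}$ and $p_t(z)=P(\chi^t=z\mid U)$. Write $|z|$ for the number of ones in $z$. Since $\varepsilon$ is independent of $U$,
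$$E\big[p_t(\chi^t)e^{\langle\varepsilon,\chi^t\rangle/2-|\chi^t|/8}\,\big|\,U\big]\le\sum_zp_t(z)\,Ee^{\langle\varepsilon,z\rangle/2-|z|/8}\le1.$$
By Jensen's inequality, $E\langle\varepsilon,\chi^t\rangle\le\frac14E|\chi^t|+2\mathbb H(\chi^t|U)$. Insert this in (9) and use $\sum_ttE|\chi^t|\le Q$. After absorbing $Q/2$,
$$Q\le C\sigma g+8\sum_tt\,\mathbb H(\chi^t|U).$$

Given $U$, the vector $\chi^t$ is determined by the first $m_t$ labels of $\mathbf D$ and the pair $(\kappa,\pi_\kappa\mathbf D)$, where $\kappa=\kappa(\mathbf D,t)$. Give each possible pair with $\kappa=k$ the weight $2^{-k-1-2^k}$. These weights sum to at most one, so the pair has entropy at most $2E2^\kappa$. Thus
$$\mathbb H(\chi^t|U)\le h_{m_t}(\mathbf D)+2E2^{\kappa(\mathbf D,t)}.$$
By (6) and monotonicity, $\sum_tt\,h_{m_t}(\mathbf D)\le4\Psi(G)$. Finally, (7) gives, for every $D$,
$$\sum_tt\,2^{\kappa(D,t)}\le\sum_tt+\sum_{k\ge1}2^ky_{k-1}\le2\Psi(G)+C\sigma g.$$
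Hence $Q\le C(\sigma g+\Psi(G))$. $\square$

**Lemma 9.** *If $\int_0^\infty2yG(y)\,dy\le\sigma^2$, then $\Psi(G)\le C\sigma(1+\mathsf V)$. If also $G(y)\le\alpha^2y^{-2}$, then for every $\delta>0$,*
$$\Psi(G)\le C(\alpha+\sigma\mathsf V_\delta+\alpha\mathsf V^2/\delta).$$

*Proof.* We have $G(y)\le\sigma^2y^{-2}$. So $\int(1\wedge G)$ is at most $2\sigma$, and at most $2\alpha$ in the second case.

Let $a_m$ be the length of $\{G\ge m\}$. Then $\sum a_m^2\le\sigma^2$. Fix a selection and put $x_j=h_j/j$. Since $h_m\le2\sum_{j=m}^{2m-1}x_j$,
$$\int_0^\infty h_{\lfloor G(y)\rfloor}\,dy=\sum_m(a_m-a_{m+1})h_m\le2\sum_ja_{\lceil j/2\rceil}x_j.$$
Cauchy–Schwarz proves the first assertion. It also bounds the contribution of the terms with $x_j\le\delta/\sqrt j$ by $C\sigma\mathsf V_\delta$. For the other terms, $a_{\lceil j/2\rceil}\le\alpha\sqrt{2/j}\le\sqrt2\,\alpha x_j/\delta$. $\square$

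## 5. Proof of Theorem 1

For an i.i.d. field of variance one, apply Proposition 8 and Lemma 9 with $\xi_i=X_i/\sqrt N$, $G(y)=NP(|\xi_i|>y)$ and $\gamma=1$. Since $E|Z(A)|\le1$ for any fixed $A$, we get
$$\mathsf K\le C(1+E\|W\|+\mathsf V).$$
Finite-dimensional convergence always holds, by Lindeberg's theorem. It implies $E\|W\|\le\mathsf K$. Together with (5), this proves the quantitative assertion.

**(b) implies (a).** We have $\mathsf K<\infty$. By truncation, write $X_0=X'+X''$ with both terms centered, $X'$ bounded and $\|X''\|_2$ arbitrarily small.

Symmetrization and contraction compare the bounded part with the Gaussian process $\sum_iw_i(A)W(C_i)$. This process is the conditional expectation of $W(A)$ given $(W(C_i))_i$. Hence
$$E\omega(N^{-1/2}S_n,\gamma)\le C\|X'\|_\infty E\omega(W,\gamma)+2\mathsf K\|X''\|_2.$$
It follows that
$$\lim_{\gamma\to0}\sup_nE\omega(N^{-1/2}S_n,\gamma)=0, \tag{10}$$
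which proves (a).

**(a) implies (b).** Pregaussianity is part of (a). For $\phi\in L_2(0,1)$, put $T_n\phi=N^{-1/2}\sum_iw_i\varepsilon_i\phi(\theta_i)$, with independent uniform $\theta_i$. The sets
$$\{\phi:\ \sup_nP(\|T_n\phi\|>M)\le1/48\},\qquad M\in\mathbb N,$$
are closed, and by (a) they cover $L_2(0,1)$. By Baire's theorem one of them contains a closed ball of some radius $r>0$.

Taking differences, $P(\|T_n\phi\|>2M)\le1/24$ for all $n$ whenever $\|\phi\|_2\le r$. The expected largest norm of a summand is at most $\|\phi\|_2$. Hoffmann-Jørgensen's inequality therefore gives $E\|T_n\phi\|\le C(M+r)$. By symmetrization $\mathsf K<\infty$, and (5) gives $\mathsf V<\infty$. $\square$

## 6. Proof of Theorem 2

Let $\ell(x)=EX_0^21_{\{|X_0|\le x\}}$. We use the following classical facts (see [11]). A nondegenerate law is in the domain of attraction of the normal law if and only if
$$x^2P(|X_0|>x)=o(\ell(x))\qquad(x\to\infty). \tag{11}$$
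In that case there are $b_n\to\infty$ such that
$$N\ell(b_n)\sim b_n^2,\qquad NE|X_0|1_{\{|X_0|>\tau b_n\}}=o(b_n)\ \ (\tau>0),\qquad b_n^{-2}\sum_{i\in\Lambda_n}X_i^2\xrightarrow{P}1. \tag{12}$$

**(b) implies (a).** First we show that $\mathsf V<\infty$. Fix $\delta$ with $\mathsf V_\delta<\infty$. If $h_m(\mathbf A)=b\sqrt m$ with $b>\delta$, the terms $m\le j\le b^2m/\delta^2$ show that $\mathsf V_\delta^2\ge\delta^2\log(b^2/\delta^2)$. So $h_m(\mathbf A)/\sqrt m$ is uniformly bounded, and $\mathsf V$ is at most a finite multiple of $\mathsf V_\delta$.

The finite-variance case now follows from Theorem 1 and the law of large numbers. Suppose the variance is infinite, and put $Y_i=b_n^{-1}X_i1_{\{|X_i|\le b_n\}}$. By (12) it suffices to treat $\sum_iw_i(Y_i-EY_i)$. Its finite-dimensional laws converge by Lindeberg's theorem.

Symmetrize, and apply Proposition 8 with $\xi_i=\varepsilon_iY_i$, $G(y)=NP(|Y_0|>y)$ and $\sigma^2=NEY_0^2\to1$. Since $\ell(b_n)\to\infty$, (11) gives
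$$\sup_yy^2G(y)\le Nb_n^{-2}\sup_{x\le b_n}x^2P(|X_0|>x)\longrightarrow0.$$
By Lemma 9, the upper limit of the expected modulus is at most $C(E\omega(W,\gamma)+\mathsf V_\delta)$. Let $\delta,\gamma\to0$.

**(a) implies (b).** By Theorem 1, $\mathcal A$ is pregaussian and $\mathsf V,\mathsf R$ are finite. Suppose that $\mathsf V_\delta^2>c_0>0$ for every $\delta$. We construct a law that violates (a).

*Step 1: weights.* Given $\delta$, choose a selection $\mathbf A$ and an integer $p$ such that $z_m=\min(h_m/m,\delta/\sqrt m)$ satisfies $\sum_{m\le p}z_m^2>c_0$. For $j\le p$, put $a_j=\sum_{m=j}^pz_m/m$. Then
$$a_j\le\frac{3\delta}{\sqrt j},\qquad\sum_ja_je_j=\sum_{m\le p}z_m\frac{h_m}{m}>c_0,\qquad\frac{c_0}{2\mathsf R}\le\|a\|_2\le2\mathsf V.$$
The last two bounds follow from (4) and the dual Hardy inequality.

Fix $r\in\mathbb N$ and a map $\pi$ from $\mathcal A$ to a finite subclass $\mathcal N$ with $\rho(A,\pi A)\le1/r$. Put $e_j'=\mathbb H(\eta_j\mid U,\pi\mathbf A,\eta_{<j})$. The numbers $e_j-e_j'$ are nonnegative, and by the chain rule their sum is at most $\log|\mathcal N|$. Hence $\sum a_je_j'\ge c_0/2$ once $\delta$ is small enough.

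Let $\mathcal F$ be the finite set of values of $1_{\mathbf A}-1_{\pi\mathbf A}$. Apply Lemma 6 with $\mathcal G=\sigma(U,\pi\mathbf A)$, noting that $E[L_j1_{\pi\mathbf A}(U_j)]=0$. Splitting $L_j$ at a level $M$ and using contraction gives
$$\frac{c_0}2\le E\max_{f\in\mathcal F}\Big|\sum_ja_jL_jf(U_j)\Big|\le ME\max_{f\in\mathcal F}\Big|\sum_ja_j\varepsilon_jf(U_j)\Big|+4\mathsf R\mathsf V\|L_11_{\{|L_1|>M\}}\|_2.$$
Choose $M$, independently of $r$ and $\delta$, so that the last term is at most $c_0/4$.

Normalize $a$ and take $\delta$ small. We obtain $c_1>0$ such that, for every $r$, there are a unit vector $a^r\in\mathbb R^{p_r}$ with $0\le a_j^r\le1/(r\sqrt j)$ and a finite set $\mathcal F_r\subset\{1_A-1_B:\rho(A,B)\le1/r\}$ satisfying
$$E\max_{f\in\mathcal F_r}\Big|\sum_ja^r_j\varepsilon_jf(U_j)\Big|\ge c_1.$$

*Step 2: the law.* For integers $n_r$, write $N_r=n_r^d$, $s_r^2=2^rN_r$ and $M_r=s_r\max_ja_j^r\le s_r/r$. Put $N_0=1$. Choose $n_r$ increasing so fast that:

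- $M_r\uparrow\infty$ and $p_r/N_r\le2^{-r}/N_{r-1}$;
- the expectation on the left of Lemma 7, for $a^r$, $\mathcal F_r$ and $n=n_r$, is at least $c_1/3$.

Define
$$\mu_r=\frac1{2N_r}\sum_{j\le p_r}(\delta_{s_ra^r_j}+\delta_{-s_ra^r_j}).$$
Give $X_0$ the symmetric law $\sum_r\mu_r$, with the remaining mass at zero. Each $\mu_r$ has second moment $2^r$. For $M_{r-1}\le x<M_r$ we have $\ell(x)\ge2^{r-1}$ and
$$x^2P(|X_0|>x)\le\frac{s_r^2}{r^2N_r}+M_r^2\sum_{t>r}\frac{p_t}{N_t}\le\frac{2^{r+1}}{r^2}.$$
Thus (11) holds.

Label each site by the index of the measure from which its value was drawn. With probability at least $1-2^{-r}$, no site of $\Lambda_{n_r}$ has a label above $r$. The other labels contribute at most $2s_r^2$ to the expected sum of squares. So $s_r^{-2}\sum_{i\in\Lambda_{n_r}}X_i^2$ is bounded in probability.

By (a), $\max_{f\in\mathcal F_r}|S_{n_r}(f)|/s_r\to0$ in probability. By symmetry, the same holds for the sum over sites with label $r$ alone. Its summands have norm at most $1/r$, so by Hoffmann-Jørgensen's inequality its expected maximum tends to zero. This contradicts the lower bound $c_1/3$. $\square$

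## 7. Proof of Theorem 3

**Pregaussianity.** Let $\mathbf A$ be uniform on $M$ sets at mutual distances at least $\epsilon$, and independent of $U$. Two independent copies have the same trace on $U_1,\dots,U_m$ with probability at most $M^{-1}+e^{-m\epsilon^2}$. By Jensen's inequality,
$$e^{-H(m)}\le M^{-1}+e^{-m\epsilon^2}.$$
For $\epsilon^2=(H(m)+1)/m$ this gives $\log M\le H(m)+1$. Taking $m=2^k$, we bound Dudley's entropy integral by $C\sum_k2^{-k/2}(H(2^{k+1})+1)$. This is finite by (2).

**Equicontinuity.** Normalize so that $E[X_0^2|\mathcal F_0]\le1$. For $\tau>0$, put
$$Y_i=N^{-1/2}X_i1_{\{|X_i|\le\tau\sqrt N\}},\qquad\xi_i=Y_i-E[Y_i|\mathcal F_i].$$
Then
$$E\Big\|N^{-1/2}S_n-\sum_iw_i\xi_i\Big\|\le2\sqrt N\,E|X_0|1_{\{|X_0|>\tau\sqrt N\}}\longrightarrow0.$$
Proposition 8 applies with $G(y)=y^{-2}1_{\{y<2\tau\}}$. It gives
$$\limsup_nE\omega(N^{-1/2}S_n,\gamma)\le CE\omega(W,\gamma)+C\int_0^{2\tau}\big(1+H(\lfloor y^{-2}\rfloor)\big)\,dy.$$
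By (2), the integral tends to zero with $\tau$.

**Finite-dimensional laws.** For bounded $f$,
$$N^{-1}\sum_iw_i(f)^2E[X_i^2|\mathcal F_i]\longrightarrow\|f\|_2^2\,EX_0^2\qquad\text{in }L_1.$$
For step functions on boxes this follows from the mean ergodic theorem. The general case follows by $L_2$ approximation. Stationarity gives the Lindeberg condition, so the martingale central limit theorem applies.

**The classical conditions.** For a VC class, Sauer's lemma gives $H(m)=O(\log m)$.

A bracket of size $\epsilon$ allows on average at most $(1+\epsilon^2)^m$ traces. Thus $H(m)\le B_k+m4^{-k}$, where $B_k=1+\log N_{[\,]}(2^{-k})$. Use this bound for $4^kB_k\le m<4^{k+1}B_{k+1}$. The series in (2) is then at most $C\sum_k2^{-k}\sqrt{B_{k+1}}$, which is finite under (B). $\square$

## 8. Proof of Theorem 4

Constants in this section may depend on $\beta$ and $d$. Let $L$ range over the sufficiently large powers of two. Put $n_L=2^{10L}$ and $N_L=n_L^d$. For $L<r\le2L$, put
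$$k_r=\lceil L^{-\beta}2^r\rceil,\qquad p_r=k_r4^{-r}.$$
For each $L$, take consecutive half-open intervals $I_r$ of lengths $p_r$, starting at zero. Their total length is at most $2^{-L}$. For an integer $0\le s<n_L$, let $D_r^s$ be the slab $I_r\times(0,1]^{d-1}$, translated by $s/n_L$ modulo one in the first coordinate.

A set of $\mathcal A_{L,s}$ is formed by choosing at most $k_r$ cells of the $n_L$-grid in each $D_r^s$. Put $\mathcal A_L=\bigcup_s\mathcal A_{L,s}$ and $\mathcal A=\bigcup_L\mathcal A_L$.

Sets of $\mathcal A_L$ are within distance $2^{1-4L}$ of $\emptyset$, and $\log|\mathcal A_L|\le CL4^L$. So Dudley's integral is at most $C\sum_L2^{-3L}\sqrt L<\infty$.

**Upper entropy bound.** Choose one sample point in each occupied cell of a set. This shows that the expected number of traces of $\mathcal A_{L,s}$ on $m$ points is at most
$$\prod_{L<r\le2L}\ \sum_{j\le k_r}\frac{(mp_r)^j}{j!}.$$
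With $u_r=m4^{-r}$, the $r$th factor is at most $e^{k_ru_r}$. When $u_r\ge1$ it is also at most $(eu_r)^{k_r}$. Hence the product is at most $e^{b_L(m)}$, where
$$b_L(m)=CL^{-\beta}\sqrt m\sum_{L<r\le2L}\min(u_r^{1/2},u_r^{-1/4}).$$
The sum over $r$ is uniformly bounded, and $\sum_mm^{-1}\min(u_r^{1/2},u_r^{-1/4})\le C$ for each $r$. It follows that
$$\sum_m\frac{b_L(m)^2}{m^2}\le CL^{1-2\beta},\qquad b_L(m)\le C\sqrt m\,(\log2m)^{-\beta}. \tag{13}$$
The second bound is immediate if $m\le2^{8L}$. Otherwise $u_r\ge\sqrt m$, so $b_L(m)\le Cm^{3/8}$.

When $2^L>m$, every set of $\mathcal A_L$ lies in one of $m$ fixed cyclic slabs of width $2/m$. All these sets together have on average at most $e^2m$ traces. There are at most $2m^{10}$ remaining pairs $(L,s)$.

Divide $\mathcal A$ accordingly into pieces indexed by $\iota$, with trace counts $\mathcal T_\iota$. For a random index $\boldsymbol\iota$ and any numbers $b_\iota$, Jensen's inequality gives
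$$E\log\mathcal T_{\boldsymbol\iota}\le Eb_{\boldsymbol\iota}+\log\sum_\iota e^{-b_\iota}E\mathcal T_\iota.$$
Adding the entropy of the index, we find that a selection $\mathbf A\in\mathcal A_{\mathbf L}$, with $\mathbf L$ random, satisfies
$$h_m(\mathbf A)\le Eb_{\mathbf L}(m)+C\log(2m).$$
By (13), $H(m)=O(\sqrt m(\log m)^{-\beta})$. By Minkowski's inequality, $\mathsf V<\infty$ when $\beta\ge1/2$. Theorems 1–3 now give all three positive assertions.

**Lower entropy bound.** With probability tending to one as $L\to\infty$, the first $4^{2L}$ sample points occupy distinct cells, and each $D_r^0$ contains at least $k_r/2$ of the first $4^r$ points. This follows from a union bound and Chebyshev's inequality.

On this event, mark the first $\lceil k_r/2\rceil$ points in each $D_r^0$, and include each marked cell in $\mathbf A$ by an independent fair coin toss. Otherwise put $\mathbf A=\emptyset$. Then $h_{4^r}(\mathbf A)\ge ck_r$. Hence $h_m(\mathbf A)\ge cL^{-\beta}\sqrt m$ for $4^{L+1}\le m\le4^{2L+1}$, and
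$$\mathsf V_\delta^2\ge cL\min(L^{-2\beta},\delta^2).$$
Let $L\to\infty$. If $\beta<1/2$, then $\mathsf V_\delta=\mathsf V=\infty$. If $\beta=1/2$, then $\inf_\delta\mathsf V_\delta>0$.

**Martingale differences.** Let $\mathbf s$ be a Haar-distributed 2-adic integer, and let $s_L=\mathbf s\bmod n_L$. Say that $i\in\mathbb Z^d$ has type $r\in(L,2L]$ if $(i_1-s_L)/n_L\in I_r$ modulo one. By the Borel–Cantelli lemma, each site has finitely many types.

Given $\mathbf s$, let the $X_i$ be independent and symmetric. If $i$ has no type, let $|X_i|=1$. If its largest type is $r\in(L,2L]$, let $|X_i|=2^{-r}\sqrt{N_L}$ with probability $4^r/N_L$, and let $X_i=0$ otherwise.

This field is a factor of the product of an odometer and a Bernoulli shift, so it is stationary and ergodic. Given all the other variables, $X_i$ has mean zero and variance one.

The probability that some site of $\Lambda_{n_L}$ has a type above $2L$ is at most $\sum_{L'>L}(2^{-L'}+n_L/n_{L'})$, which tends to zero. Outside this event, given $\mathbf s$, the number of cells of $D_r^{s_L}$ with $X_i>0$ is binomial with mean $k_r/2$. So, with probability tending to one, some $A\in\mathcal A_L$ satisfies
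$$N_L^{-1/2}S_{n_L}(A)\ge\tfrac14\sum_{L<r\le2L}2^{-r}k_r\ge\tfrac14L^{1-\beta}.$$
Since $\rho(A,\emptyset)\to0$, equicontinuity fails for $\beta\le1$. $\square$

**Remark.** The Donsker property is not necessary in Theorem 1 either. Keep only $r=2L$ in the construction, with $k_r=2^r$. The same estimates give pregaussianity and $\mathsf V<\infty$. But with high probability a set of measure at most $2^{-8L}$ captures $\sqrt m/2$ of the first $m=4^r$ points, so the class is not Donsker.

## 9. Proof of Theorem 5

In both cases $\mathcal A$ satisfies Theorem 1(b). For a centered square-integrable function $Y$ of $\zeta$, let $S_n^Y$ be the process formed from its translates $Y_i$. Put
$$[Y]=\sup_nN^{-1/2}E\|S_n^Y\|.$$
Call $Y$ *local* if it depends on finitely many coordinates.

The invariance principle holds for local $Y$. Finite-dimensional convergence is the central limit theorem for finitely dependent arrays. For equicontinuity, split $\mathbb Z^d$ into finitely many cosets of a sublattice, on each of which the $Y_i$ are independent. By Jensen's inequality, the expected modulus of each part is at most that of a full i.i.d. field, so (10) applies.

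It therefore suffices to find local centered $Y^{(k)}\to X_0$ in $L_2$ that are Cauchy for $[\cdot]$. Then $[X_0-Y^{(k)}]\to0$, and the invariance principle passes to the limit. For the approximations below, the limiting variances converge to $\sigma^2$. This follows from two bounds on $N^{-1/2}\|S_n^Y(\mathbb I)\|_2$. It is at most $(4m+1)^{d/2}\|Y\|_2$ if $Y$ depends only on coordinates $|v|_\infty\le m$, and it is at most $\Theta(Y)$ by the Efron–Stein inequality.

**Part (a).** Let $Y$ depend on the coordinates $|v|_\infty\le m$. Tile $\mathbb Z^d$ by blocks of side $q=2m$, and colour the blocks by parity with $2^d$ colours. In each block $b$ meeting $\Lambda_n$, choose a uniform site $i_b$ and then a uniform point $V_b\in C_{i_b}$, independently. Then
$$S_n^Y(A)=q^d\,E\Big[\sum_bY_{i_b}1_A(V_b)\,\Big|\,\zeta\Big].$$
Within one colour, the $Y_{i_b}$ are i.i.d. and independent of the $V_b$. Complete the sum for that colour by independent centered terms of the same form for the other blocks, and apply (3). The resulting points in $\mathbb I$ form a Poisson process of intensity $N/q^d$, with i.i.d. marks distributed as $Y$. Symmetrization and the definition of $\mathsf R$ give
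$$[Y]\le C_d\,\mathsf R\,m^{d/2}\|Y\|_2.$$
Apply this to the successive differences of $E[X_0\mid\zeta_v,\ |v|_\infty\le2^k]$. The hypothesis makes these bounds summable.

**Part (b).** List the sites with $D_vX_0\ne0$ as $v_1,v_2,\dots$, so that $\delta_j=\|D_{v_j}X_0\|_2$ is nonincreasing. If the list is finite, $X_0$ is local. Otherwise put $Y^{(k)}=E[X_0\mid\zeta_{v_1},\dots,\zeta_{v_k}]$. Then $Y^{(k)}\to X_0$ in $L_2$. Also $\Theta(X_0-Y^{(k)})\to0$ by dominated convergence, because $D_v$ commutes with these conditional expectations.

*VC classes.* We show that $[Y]\le C_{\mathcal A}\Theta(Y)$ for local $Y$, using the interpolation method of Ivanisvili, van Handel and Volberg [13].

Write $f(\zeta)=S_n^Y$, a function of finitely many coordinates. Let $\theta_j$ be independent Bernoulli variables of mean $t$. Obtain $\zeta^\theta$ by resampling the coordinates with $\theta_j=0$, and put $\chi_j=(\theta_j-t)/(t(1-t))$. Then
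$$\frac d{dt}E[f(\zeta^\theta)\mid\zeta]=E\Big[\sum_j\chi_jf(\zeta^\theta)\,\Big|\,\zeta\Big]=E\Big[\sum_j\chi_j(D_jf)(\zeta^\theta)\,\Big|\,\zeta\Big],$$
because $(f-D_jf)(\zeta^\theta)$ does not depend on $\theta_j$. The field $\zeta^\theta$ has the law of $\zeta$ and is independent of $\theta$. Integrating in $t$ gives
$$E\|S_n^Y\|\le\int_0^1\sum_vE\Big\|\sum_iw_i\,\chi_{i+v}D_{i+v}Y_i\Big\|\,dt, \tag{14}$$
where $\chi$ is independent of $\zeta$.

A VC class has polynomial $L_2(\mu)$ covering numbers, uniformly over probability measures $\mu$ [20, Thm. 2.6.4]. Write $w_i(A)=E1_A(V_i)$ with $V_i$ uniform in $C_i$. Jensen's inequality and Dudley's bound give $E\|\sum_ic_i\varepsilon_iw_i\|\le C_{\mathcal A}\|c\|_2$ for all real $c_i$. Condition on $\zeta$ in (14) and symmetrize the $\chi_j$. We obtain
$$[Y]\le C_{\mathcal A}\Theta(Y)\int_0^1\frac{dt}{\sqrt{t(1-t)}},$$
as required.

*Bracketing classes.* We show that, if $Y$ depends on $k$ coordinates, then
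$$[Y]\le C_{\mathcal A}\sqrt k\,\|Y\|_2. \tag{15}$$
Normalize $\|Y\|_2=1$ and put $\xi_i=Y_i/\sqrt N$. Each coordinate of $\zeta$ affects at most $k$ of the $\xi_i$. Finner's inequality [9] then states that $E\prod_i\phi_i(\xi_i)\le\prod_i\|\phi_i(\xi_i)\|_k$ for nonnegative $\phi_i$.

Use this in place of independence in the proof of Bernstein's inequality. For at most $e^B$ families $(\psi_i)$, where $B\ge1$, each satisfying $|\psi_i|\le b$ and $\sum_iE\psi_i(\xi_i)^2\le s^2$, we get
$$E\max\Big|\sum_i\big(\psi_i(\xi_i)-E\psi_i(\xi_i)\big)\Big|\le C(s\sqrt{kB}+kbB). \tag{16}$$

Add $\emptyset$ to $\mathcal A$. By (B), there are increasing partitions $\mathcal P_j$, with $\mathcal P_0$ trivial, whose parts lie in brackets of size $2^{-j}$, and for which $B_j=1+\log|\mathcal P_j|$ satisfies $\sum_j2^{-j}\sqrt{B_j}<\infty$. Apply (8) with $y_j=2^{-j}(kB_{j+1})^{-1/2}$, and center by ordinary expectations.

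By (16), the $j$th term of the first sum has expected maximum at most $C2^{-j}\sqrt{kB_{j+1}}$. Before centering, the $j$th term of the second sum is bounded in absolute value by
$$R_j=\sum_i|\xi_i|1_{\{y_j<|\xi_i|\le y_{j-1}\}}\,w_i(A_j^+\setminus A_j^-),$$
where $A_j^\pm$ is the bracket of the relevant part. We have $ER_j\le4^{-j}/y_j=2^{-j}\sqrt{kB_{j+1}}$. There is only one variable $R_0$. For $j\ge1$, (16) gives $E\max|R_j-ER_j|\le C2^{-j}\sqrt{kB_j}$. Summing over $j$ proves (15).

Finally, $Y^{(j)}-Y^{(j-1)}$ is a conditional expectation of $D_{v_j}X_0$, so orthogonality gives $\|Y^{(2k)}-Y^{(k)}\|_2\le\sqrt k\,\delta_k$. By (15),
$$\sum_r\big[Y^{(2^{r+1})}-Y^{(2^r)}\big]\le C_{\mathcal A}\sum_r2^r\delta_{2^r}\le2C_{\mathcal A}\Theta(X_0)<\infty.\qquad\square$$
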